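\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak c}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\hX}{\widehat X}
\newcommand{\wsum}{\sideset{}{^*}\sum}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{An indecomposable saturated Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}
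\subjclass[2020]{Primary 46B26, 46M10; Secondary 46B04, 03E75.}

\begin{abstract}
A Banach space $X$ is of \emph{universal disposition for separable spaces} if every separable extension of a subspace of $X$ can be realized isometrically inside $X$. Under the continuum hypothesis every such space contains $\ell_\infty$, and so has many projections.

We prove that whenever the continuum hypothesis fails, there is such a space on which every operator is a weakly compact perturbation of a scalar. It is indecomposable and its only isometries are $\pm\id$. If the extensions may be realized with distortion $4$, then an example exists in ZFC, and it can be taken to be a Gurarij space. This yields an indecomposable separably injective space and a strong answer to a question of Greb\'ik. We also determine, for every uncountable regular cardinal, whether an indecomposable space can be injective with respect to the spaces of smaller density.
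\end{abstract}

\maketitle

\section{Introduction}

Throughout, Banach spaces are real, operators are linear and bounded, and $\cc=2^{\aleph_0}$. A Banach space $X$ is a \emph{Gurarij space} if for every finite-dimensional $B\subseteq X$, every finite-dimensional normed space $Y\supseteq B$ and every $\eps>0$ there is an operator $J\colon Y\to X$ which is the identity on $B$ and satisfies $(1-\eps)\|y\|\le\|Jy\|\le(1+\eps)\|y\|$. The separable Gurarij space is unique and serves as the Fra\"iss\'e limit of finite-dimensional normed spaces, see \cite{GK}.

Stronger properties arise when $B$ and $Y$ may be infinite-dimensional. Given $c\ge1$ and an uncountable cardinal $\rho$, we call $X$ \emph{$(c,\rho)$-saturated} if for every closed subspace $B\subseteq X$ and every Banach space $Y\supseteq B$ of density less than $\rho$ there is an operator $J\colon Y\to X$ which is the identity on $B$ and satisfies
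$$\|y\|\le\|Jy\|\le c\|y\|.$$
The $(1,\aleph_1)$-saturated spaces are the spaces of \emph{universal disposition for separable spaces} \cite{UD}. A space $X$ is \emph{$(c,\rho)$-injective} if, for every $Z$ of density less than $\rho$, each operator $t$ from a subspace of $Z$ into $X$ extends to $Z$ with norm at most $c\|t\|$. For $\rho=\aleph_1$ such a space is called \emph{$c$-separably injective} \cite{SI}.

At the other extreme, $X$ has \emph{few operators} if every operator on $X$ has the form $\lambda\id+S$ with $\lambda\in\R$ and $S$ weakly compact. It is \emph{indecomposable} if it is infinite-dimensional and is not the direct sum of two closed infinite-dimensional subspaces.

Saturation usually produces many operators. Under the continuum hypothesis (CH) there is just one $(1,\aleph_1)$-saturated space of density $\cc$, and it is homogeneous \cite{Kub}. Moreover, under CH an argument of Lindenstrauss \cite{Lin} finds a copy of $\ell_\infty$ in every infinite-dimensional $1$-separably injective space. On the other hand, Greb\'ik \cite{Gre} found a graph and a complete metric space which have the extension properties of the Rado graph and the Urysohn space but no non-trivial automorphisms. He asked whether there is a rigid Banach space with the extension property of the Gurarij space.

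We determine how much saturation is compatible with rigidity in the isomorphic sense. Let $\rho$ be an uncountable regular cardinal and let $\kappa$ be an infinite cardinal with $\kappa^{<\rho}=\kappa$. We prove in Theorem~\ref{main} that
\begin{itemize}
\item[(A)] if $\rho<\cc$, there is a $(1,\rho)$-saturated space of density $\kappa$ with few operators;
\item[(B)] if $\rho\le\cc$, there is a $(4,\rho)$-saturated Gurarij space of density $\kappa$ with few operators.
\end{itemize}
These spaces are indecomposable, they are not isomorphic to any of their proper subspaces, and their only isometries are $\pm\id$. Neither bound on $\rho$ can be improved. In particular, an indecomposable separably injective space exists in ZFC, while an indecomposable $1$-separably injective space exists if and only if CH fails.

The closest earlier result is due to Avil\'es and Koszmider \cite{AK}, who showed that a $1$-separably injective space without $\ell_\infty$ consistently exists. By (A), the mere failure of CH suffices, even for an indecomposable example. L\'opez-Abad and Todorcevic \cite{LT} used forcing to obtain non-separable Gurarij spaces on which every operator is a scalar plus an operator with separable range. The first indecomposable space is due to Gowers and Maurey \cite{GM}. Koszmider \cite{Kos} constructed indecomposable $C(K)$ spaces, and Koszmider, Shelah and \'Swi\c etek \cite{KSS} obtained arbitrarily large ones under the generalized continuum hypothesis. We know of no earlier indecomposable space that is separably injective or Gurarij.

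Saturation is obtained by iterating push-outs, as in \cite{UD,AB}. To exclude unwanted operators we adjoin sums of series over almost disjoint sets, as in the Johnson--Lindenstrauss space \cite{JL} and in \cite{Kos}. Operators are guessed along the branches of a tree, which is the simplest form of Shelah's black box \cite{Sh}; the plan follows the construction of modules with prescribed endomorphisms \cite{CG}. The point is that these two kinds of steps do not interfere. An operator maps the adjoined sums to a family without $\ell_1$-sequences, and a large family of this kind cannot be spread over many push-outs. A related analysis of large subsets of iterated push-outs of Boolean algebras appears in \cite{AK}.

\section{Saturated spaces and their operators}

The facts in this section are known, see \cite{SI}; we include the short arguments. Let $B$ be a closed subspace of $Y$ and let $t\colon B\to B'$ have norm at most $1$. The \emph{push-out} $Y'=(Y\oplus_1B')/\{(b,-tb):b\in B\}$ contains $B'$ isometrically. The canonical map $Y\to Y'$ extends $t$ and has norm at most $1$, and it is isometric if $t$ is. Taking for $B'$ the closure of the range of $t$, we obtain the following.

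\begin{observation}\label{satinj}
Every $(c,\rho)$-saturated space is $(c,\rho)$-injective.
\end{observation}

\begin{proposition}\label{propV}
Let $X$ be $(c,\aleph_1)$-injective and let $S$ be an operator on $X$. If $S$ is not weakly compact, then it is an isomorphism on a copy of $c_0$. If $S$ is weakly compact, then it maps weakly null sequences to norm null sequences and is strictly singular.
\end{proposition}

\begin{proof}
A separable subspace of $X$ embeds isometrically into $C[0,1]$, so its inclusion into $X$ factors through $C[0,1]$. The first claim therefore follows from Pe\l czy\'nski's theorem \cite{Pel} that a non-weakly compact operator on $C[0,1]$ is an isomorphism on a copy of $c_0$. The second follows from the Dunford--Pettis property of $C[0,1]$, since a reflexive Schur space is finite-dimensional.
\end{proof}

If $\lambda\neq0$ and $S$ is strictly singular, then $\lambda\id+S$ is a Fredholm operator of index zero. Hence we have:

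\begin{corollary}\label{indec}
An infinite-dimensional $(c,\aleph_1)$-injective space with few operators is indecomposable and is not isomorphic to any proper closed subspace of itself.
\end{corollary}

The next proposition explains the bounds in (A) and (B).

\begin{proposition}\label{sharp}
Let $X$ be infinite-dimensional and $(c,\rho)$-injective. If $\rho>\cc$, or if $\rho=\cc$ and $c=1$, then $X$ contains $\ell_\infty$ and is not indecomposable.
\end{proposition}

\begin{proof}
Proposition~\ref{propV}, applied to the identity, gives an embedding $c_0\to X$. It extends to an operator $\ell_\infty\to X$. This is immediate if $\rho>\cc$. In the other case, extend it with the same norm along a continuous chain of subspaces of density less than $\cc$. By Rosenthal's theorem \cite{Ros}, an operator on $\ell_\infty$ which is an isomorphism on $c_0$ is an isomorphism on a copy of $\ell_\infty$. Finally, every copy of $\ell_\infty$ is complemented, and $\ell_\infty\simeq\ell_\infty\oplus\ell_\infty$.
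\end{proof}

A sequence $(x_k)_{k<\omega}$ in a normed space is \emph{wuC} (the series $\sum x_k$ is weakly unconditionally Cauchy) if
$$w(x_k):=\sup_{\|\varphi\|\le1}\sum_k|\varphi(x_k)|<\infty.$$
Such a sequence is weakly null. For bounded scalars $a_k$ the series $\sum a_kx_k$ converges weak$^*$ in the bidual to an element $\sum^*a_kx_k$ of norm at most $w(x_k)\sup|a_k|$.

For every infinite $P\subseteq\omega$ fix a bijection of $2^{<\omega}$ onto $P$. For $\sigma\in2^\omega$ let $A(P,\sigma)\subseteq P$ be the image of the set of initial segments of $\sigma$. These sets are infinite, have infinite complement in $P$, and are pairwise almost disjoint. For $\mu\in\ell_1$ we write $\mu(A)=\sum_{m\in A}\mu(m)$. The function $\sigma\mapsto\mu(A(P,\sigma))$ is continuous.

\begin{lemma}\label{seqcomp}
Let $(\mu_k)$ be a bounded, pointwise null sequence in $\ell_1$ and let $P\subseteq\omega$ be infinite. There is a subsequence along which $\mu_k(A(P,\sigma))$ converges for every $\sigma\in2^\omega$.
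\end{lemma}

\begin{proof}
For distinct $\sigma_1,\dots,\sigma_M$ we have $\limsup_k\sum_i|\mu_k(A(P,\sigma_i))|\le\sup_k\|\mu_k\|$. Fix $\delta>0$. As long as some new $\sigma$ satisfies $\limsup_k|\mu_k(A(P,\sigma))|>\delta$, pass to a subsequence along which $\mu_k(A(P,\sigma))$ has a limit of modulus greater than $\delta$. This stops after finitely many steps. Do this for $\delta=1,\frac12,\frac13,\dots$ and diagonalize.
\end{proof}

\section{The ambient space}

Fix $\rho$ and $\kappa$ as in (A) or (B). We treat both cases at once, putting
$$\rho_0=\rho,\quad\rho_1=\rho^+\quad\text{in case (A)},\qquad\qquad\rho_0=\aleph_0,\quad\rho_1=\rho\quad\text{in case (B)}.$$
Thus $\rho_0<\rho_1\le\cc$ are regular cardinals. In this section we build a space $\hX$, in which the required space will be found as a subspace.

We define a continuous increasing chain of vector spaces $(V_\beta)_{\beta\le\kappa}$. They have a distinguished basis, whose elements are called \emph{generators} and are grouped into \emph{blocks}. Each block comes with a \emph{base}, which is a set of generators, and with a \emph{condition} on linear functionals, which involves only their values on the block and its base. A linear functional on $V_\beta$ is \emph{admissible} if it satisfies the conditions of all blocks in $V_\beta$. We put
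$$\|v\|=\sup\{|\varphi(v)|:\varphi\text{ is admissible}\}.$$

The generators of $V_0$ are $r_\nu$, where $\nu$ is a non-empty finite sequence of ordinals below $\kappa$. Each $\{r_\nu\}$ is a block. Its base consists of the $r_{\nu'}$ with $\emptyset\ne\nu'\subsetneq\nu$, and its condition is
$$\sum_{\emptyset\ne\nu'\subseteq\nu}|\varphi(r_{\nu'})|\le1.$$
To pass from $V_\beta$ to $V_{\beta+1}$ we perform one task of one of the following three kinds.

An \emph{exact task} consists of a subspace $B\subseteq V_\beta$ and a normed space $Y$ of dimension less than $\rho_0$ which contains $B$ as a closed subspace. We add one \emph{exact block}, namely a basis $(y_i)_{i\in I}$ of an algebraic complement of $B$ in $Y$. So $Y$ becomes a linear subspace of $V_{\beta+1}$. The base consists of the generators occurring in vectors of $B$. The condition is $|\varphi(y)|\le\|y\|_Y$ for all $y\in Y$.

\emph{Loose tasks} are used only in case (B). A loose task consists of $B$, $Y$ and $(y_i)_{i\in I}$ as above, now with $\dim Y<\rho$, together with an operator
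$$\pi_H\colon Y_H:=B+\spn\{y_i:i\in H\}\to V_\beta$$
for each finite $H\subseteq I$, such that $\pi_H$ is the identity on $B$ and $\|\pi_H\|\le7/2$. We add the \emph{loose block} $\{y_i:i\in I\}$. Its base consists of the generators occurring in vectors of $B$ or in the vectors $\pi_Hy_i$. The condition is $|\varphi(y)|\le4\|y\|_Y$ for all $y\in Y$.

A \emph{series task} is a sequence $(x_k)$ in $V_\beta$ with $w(x_k)\le1/2$. If such a task is performed at stage $\beta$, then every $\eta\in\kappa^\omega$ with $\eta(0)=\beta$ is called a \emph{branch}. The \emph{terms} of $\eta$ are
$$u_{\eta,k}=r_{\eta\res(k+1)}+e(\eta(k+1))\,x_k\qquad(k<\omega),$$
where $e(\alpha)\in\{0,1\}$ is the parity of the ordinal $\alpha$. Note that $w(u_{\eta,k})\le3/2$. For each such $\eta$ and each infinite $P\subseteq\omega$ we add the \emph{sum block} $Z(\eta,P)=\{z_{\eta,P,\sigma}:\sigma\in2^\omega\}$. Its base consists of the generators occurring in the terms of $\eta$. The condition is that
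\begin{equation}\label{sumcond}
\sum_{\sigma\in\Sigma}\Big|\varphi(z_{\eta,P,\sigma})-\sum_{k\in A(P,\sigma),\,k<N}\varphi(u_{\eta,k})\Big|\le4
\end{equation}
whenever $N<\omega$, $\Sigma\subseteq2^\omega$ is finite, and the sets $A(P,\sigma)\setminus N$, $\sigma\in\Sigma$, are pairwise disjoint.

For a sum block and a functional $\varphi$ which is admissible on $V_\beta$, put
$$d_\sigma(\varphi)=\varphi(z_{\eta,P,\sigma})-\sum_{k\in A(P,\sigma)}\varphi(u_{\eta,k}).$$
Letting $N\to\infty$ in one direction, and using $w(u_{\eta,k})\le3/2$ in the other, we see that
\begin{equation}\label{defect}
\sum_\sigma|d_\sigma(\varphi)|\le\frac52\quad\Longrightarrow\quad\text{the condition holds}\quad\Longrightarrow\quad\sum_\sigma|d_\sigma(\varphi)|\le4.
\end{equation}

The next lemma is proved by induction along with the construction. It shows that the definitions make sense.

\begin{lemma}\label{basic}
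The function $\|\cdot\|$ is a norm on $V_\beta$, its dual ball is the set of admissible functionals, and each of them extends to an admissible functional on every later space. In particular, the norms agree. For $y\in Y$ we have $\|y\|=\|y\|_Y$ in an exact task, and $\|y\|_Y\le\|y\|\le4\|y\|_Y$ in a loose task.
\end{lemma}

\begin{proof}
The admissible functionals form a convex, symmetric, pointwise bounded and pointwise closed set. By the bipolar theorem it is the dual ball. An admissible functional extends over an exact or loose block by the Hahn--Banach theorem, and over a sum block by putting $d_\sigma=0$.

The coordinate functionals of $V_0$ are admissible. For $v\in V_{\beta+1}\setminus V_\beta$ there is an admissible functional which vanishes on $V_\beta$ but not at $v$. Here we use that $B$ is closed in $Y$, or else \eqref{defect}. So $\|\cdot\|$ is a norm. Finally, a norm-one functional on $Y$ agrees on $B$ with an admissible functional on $V_\beta$, and together they form an admissible functional on $V_{\beta+1}$. This gives $\|y\|_Y\le\|y\|$, and the upper estimates are the conditions themselves.
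\end{proof}

Since $\kappa^{<\rho}=\kappa$, each $V_\beta$ has cardinality $\kappa$ and carries, up to isomorphism, at most $\kappa$ tasks. Moreover, $\operatorname{cf}\kappa\ge\rho$. By the usual bookkeeping we arrange that every task over $V:=V_\kappa$ is performed at some stage. Let $\hX$ be the completion of $V$. It has cardinality $\kappa$. Observe that $\|r_\nu\|=1$ and $\|r_\nu-r_{\nu'}\|\ge1$ for $\nu\ne\nu'$.

By \eqref{defect}, $(d_\sigma(\varphi))_\sigma$ is summable for every $\varphi\in\hX^*$. Hence:

\begin{observation}\label{limit}
If $\sigma_j\to\sigma$ and the $\sigma_j$ are distinct, then $z_{\eta,P,\sigma_j}\to\sum^*_{k\in A(P,\sigma)}u_{\eta,k}$ in the weak$^*$ topology of $\hX^{**}$.
\end{observation}

For a finitely supported sequence of scalars $c$ we write $u_\eta(c)=\sum_mc(m)u_{\eta,m}$. Far out, different branches are independent.

\begin{lemma}\label{indep}
For every finite set $\F$ of branches there is $n$ such that, for all finitely supported sequences $c_\eta$ vanishing below $n$,
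$$\frac12\sum_{\eta\in\F}\|c_\eta\|_\infty\le\Big\|\sum_{\eta\in\F}u_\eta(c_\eta)\Big\|\le\frac32\sum_{\eta\in\F}\|c_\eta\|_\infty.$$
The upper estimate holds for all finitely supported $c_\eta$.
\end{lemma}

\begin{proof}
The upper estimate is clear. Choose $n$ so that the sequences $\eta\res n$, $\eta\in\F$, are distinct, and choose $m_\eta\ge n$ with $|c_\eta(m_\eta)|=\|c_\eta\|_\infty$. The sequences $\eta\res(m_\eta+1)$ are pairwise incomparable. So there is an admissible $\varphi$ which takes the value $\operatorname{sgn}c_\eta(m_\eta)$ at $r_{\eta\res(m_\eta+1)}$ for each $\eta\in\F$ and vanishes at all other $r_\nu$. Since $w(x_k)\le1/2$ in every series task, $\varphi(u_\eta(c_\eta))\ge\frac12\|c_\eta\|_\infty$.
\end{proof}

It follows that only countably many branches can be useful for approximating the tails of a given series.

\begin{lemma}\label{essential}
For every wuC sequence $(h_k)$ in $\hX$ there is a countable set $\E$ of branches with the following property. For each rational $\eps>0$ and each finite set $\F$ of branches there is $n$ such that, whenever $a$ and $c_\eta$ $(\eta\in\F)$ are finitely supported sequences vanishing below $n$ and $\|a\|_\infty\le1$,
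$$\Big\|\sum_ka(k)h_k-\sum_{\eta\in\F}u_\eta(c_\eta)\Big\|\le\eps\quad\Longrightarrow\quad\Big\|\sum_ka(k)h_k-\sum_{\eta\in\F\cap\E}u_\eta(c_\eta)\Big\|\le7\eps.$$
\end{lemma}

\begin{proof}
It suffices to find, for each fixed $\eps$, a finite $\E$ which works when the conclusion is replaced by $\sum_{\eta\in\F\setminus\E}\|c_\eta\|_\infty\le4\eps$. We can then take the union of these sets and apply the upper estimate of Lemma~\ref{indep}.

Suppose there is no such $\E$. Choose finite sets $\F_1,\F_2,\dots$ so that $\F_j$ witnesses the failure of $\E_j:=\bigcup_{i<j}\F_i$. This means that there are counterexamples for $\F_j$ beyond every $n$. Fix $M$ and let $n$ be given by Lemma~\ref{indep} for $\E_{M+1}$. For $j\le M$ choose counterexamples $a^j$, $(c^j_\eta)_{\eta\in\F_j}$, supported on successive intervals above $n$. Let $c_\eta$ be the sum of those $c^j_\eta$ that are defined. The sets $\F_j\setminus\E_j$ are pairwise disjoint, so $\sum_\eta\|c_\eta\|_\infty>4M\eps$. Therefore
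$$2M\eps<\Big\|\sum_\eta u_\eta(c_\eta)\Big\|\le w(h_k)+M\eps,$$
which is false for large $M$.
\end{proof}

We also need to glue functionals that live on different blocks. A union of blocks is \emph{closed} if it contains the base of each of its blocks. Every base has fewer than $\rho_1$ elements. So any family of fewer than $\rho_1$ blocks generates a closed set with fewer than $\rho_1$ blocks.

\begin{definition}
A set $G$ of generators is \emph{self-contained} if $|G|<\rho_0$ and the following hold.
\begin{enumerate}
\item If $G$ meets an exact block or a block $\{r_\nu\}$, then it contains that block and its base.
\item If $G$ meets a loose block in the non-empty set $\{y_i:i\in H\}$, then $\pi_Hy_i\in\spn G$ for $i\in H$.
\item If $G$ meets $Z(\eta,P)$ in the non-empty set $\{z_{\eta,P,\sigma}:\sigma\in\Sigma\}$, then for some $N\le\omega$ the sets $A(P,\sigma)\setminus N$, $\sigma\in\Sigma$, are pairwise disjoint and $u_{\eta,k}\in\spn G$ for all $k<N$.
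\end{enumerate}
\end{definition}

Every finite subset of a closed set is contained in a self-contained subset of that closed set. In case (A) there are no loose blocks; we close off under (1) and under taking bases, and use $N=\omega$ in (3). In case (B) we use induction on the last stage at which a member of the given set was introduced. The blocks of that stage require only finitely many further generators, namely the rest of an exact block and some generators from earlier stages, and we apply the inductive hypothesis to the earlier part.

\begin{lemma}\label{glue}
Let $R$ be closed and let $G_j$ $(j<\omega)$ be self-contained sets such that each block outside $R$ meets at most one of them. Let $\psi_j\in\hX^*$ vanish on $R$ and have norm at most $\delta:=1/15$. Then some $\varphi\in\hX^*$ with $\|\varphi\|\le1$ agrees with $\psi_j$ on $G_j$ for every $j$.
\end{lemma}

\begin{proof}
We define an admissible $\varphi$ by recursion, putting $\varphi=0$ on $R$ and $\varphi=\psi_j$ on $G_j$. These prescriptions are consistent, and the conditions of the blocks in $R$ hold.

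Put $\varphi(r_\nu)=0$ whenever no value is prescribed. For a given $\nu$, consider its longest initial segment with a prescribed value, if there is one. The corresponding generator lies, together with its base, in $R$ or in a single $G_j$. So $\varphi$ is admissible on $V_0$.

Suppose that $\varphi$ is admissible on $V_\beta$, and consider a block of stage $\beta$ outside $R$. If it meets no $G_j$, extend $\varphi$ as in Lemma~\ref{basic}. Otherwise it meets exactly one set $G=G_j$; write $\psi=\psi_j$. If the block is exact, then $\varphi=\psi$ on the block and its base, so the condition holds.

If the block is loose, let $H$ be as in (2) and consider on $Y_H$ the functional
$$y\mapsto\varphi(\pi_Hy)+\psi(y)-\psi(\pi_Hy).$$
It agrees with $\varphi$ on $B$. It agrees with $\psi$ at $y_i$ for $i\in H$, because $\pi_Hy_i\in\spn G$. Its norm with respect to $\|\cdot\|_Y$ is at most $\frac72+4\delta+\frac72\delta=4$. Extend it to $Y$ by the Hahn--Banach theorem.

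If the block is $Z(\eta,P)$, let $\Sigma$ and $N$ be as in (3). For $\sigma\notin\Sigma$ define $\varphi(z_{\eta,P,\sigma})$ by $d_\sigma(\varphi)=0$. The functionals $\varphi$ and $\psi$ agree at $u_{\eta,k}$ for $k<N$. Applying \eqref{sumcond} to $\psi/\delta$, or \eqref{defect} if $N=\omega$, we get
$$\sum_{\sigma\in\Sigma}|d_\sigma(\varphi)|\le4\delta+\sum_{k\ge N}|\varphi(u_{\eta,k})|\le\frac52.$$
So the condition holds by \eqref{defect}.
\end{proof}

\section{The rigid space}

We shall keep just one sum block for each branch. Fix a function $h\colon\kappa\to\hX$ which takes every value at infinitely many even and infinitely many odd ordinals. For a branch $\eta$ put $h_{\eta,k}=h(\eta(k+1))$. We regard $h_{\eta,k}$ as a guess for the value of an operator at $u_{\eta,k}$. Call $\eta$ \emph{active} if $(h_{\eta,k})_k$ is wuC and
$$\limsup_k\dist(h_{\eta,k},\R u_{\eta,k})>0.$$
For an active $\eta$ let $\E_\eta$ be the set given by Lemma~\ref{essential} for $(h_{\eta,k})_k$. For the other branches let $\E_\eta=\emptyset$.

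\begin{lemma}\label{choice}
One can assign an infinite set $P_\eta\subseteq\omega$ to every branch $\eta$ so that the following holds. For each active $\eta$ there are $\gamma>0$ and functionals $\varphi_k\in\hX^*$ $(k\in P_\eta)$ of norm at most $2$ such that, as $k\to\infty$ in $P_\eta$,
\begin{itemize}
\item[(i)] $\varphi_k(h_{\eta,k})\ge\gamma$ and $\sum_{j\in P_\eta\setminus\{k\}}|\varphi_k(h_{\eta,j})|\to0$,
\item[(ii)] $\varphi_k(u_{\zeta,m})\to0$ for all $\zeta\in\E_\eta$ and $m<\omega$,
\item[(iii)] $\sum_{m\in A(P_\zeta,\tau)}\varphi_k(u_{\zeta,m})$ converges for all $\zeta\in\E_\eta$ and $\tau\in2^\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta$ be active. For some $\gamma>0$ and infinitely many $k$ there is a norm-one $\psi_k$ with $\psi_k(u_{\eta,k})=0$ and $\psi_k(h_{\eta,k})\ge2\gamma$. Pass to a subsequence which converges at every $h_{\eta,j}$ and at every term of every $\zeta\in\E_\eta$, and let $\psi$ be a weak$^*$ cluster point of it. Put $\varphi^\eta_k=\psi_k-\psi$. As wuC sequences are weakly null, we obtain an infinite set $Q_\eta$ along which (ii) holds and
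$$\varphi^\eta_k(h_{\eta,k})\ge\gamma,\qquad\varphi^\eta_k(u_{\eta,k})\to0,\qquad\varphi^\eta_k(h_{\eta,j})\to0\ \text{ for each }j.$$
For the other branches let $Q_\eta=\omega$.

Split the set of all branches into a transfinite sequence of non-empty countable classes $C_\xi$ so that $\E_\eta\subseteq\bigcup_{\xi'\le\xi}C_{\xi'}$ for $\eta\in C_\xi$. To get $C_\xi$, take a branch not used so far, close it under $\eta\mapsto\E_\eta$, and discard the branches already used. We choose the sets $P_\eta\subseteq Q_\eta$ class by class.

At step $\xi$, first shrink $Q_\eta$ for each active $\eta\in C_\xi$ so that (iii) holds along $Q_\eta$ for those $\zeta\in\E_\eta$ which belong to earlier classes. This is possible by Lemma~\ref{seqcomp} and diagonalization. Next let $(\eta_n)_{n<\omega}$ list each member of $C_\xi$ infinitely often. Choose $k_0<k_1<\dots$ with $k_n\in Q_{\eta_n}$ so that, for all $j<n$:
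\begin{itemize}
\item if $\eta_n$ is active, then $|\varphi^{\eta_n}_{k_n}|\le2^{-n}$ at $u_{\eta_j,k_j}$ when $\eta_j\in\E_{\eta_n}$, and at $h_{\eta_j,k_j}$ when $\eta_j=\eta_n$;
\item if $\eta_j$ is active, then $|\varphi^{\eta_j}_{k_j}|\le2^{-n}$ at $u_{\eta_n,k_n}$, and also at $h_{\eta_n,k_n}$ when $\eta_j=\eta_n$.
\end{itemize}
Every sufficiently large $k_n\in Q_{\eta_n}$ meets these requirements. Put $P_\eta=\{k_n:\eta_n=\eta\}$. If $\eta$ is active and $k=k_n\in P_\eta$, then the sum in (i) is at most $(n+1)2^{-n}$. For $\zeta\in\E_\eta\cap C_\xi$ we have
$$\sum_{m\in P_\zeta}|\varphi^\eta_k(u_{\zeta,m})|\le(n+1)2^{-n}+|\varphi^\eta_k(u_{\eta,k})|\to0,$$
which gives (iii) in the remaining case.
\end{proof}

\begin{definition}
We define the \emph{kept} blocks by recursion on the stage. All blocks $\{r_\nu\}$ are kept. Any other block is kept if its base is contained in the union of the kept blocks and, when it is a sum block $Z(\eta,P)$, also $P=P_\eta$. Let $V'$ be the span of the kept blocks and let $X$ be the closure of $V'$ in $\hX$.
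\end{definition}

The union of the kept blocks is closed. The space $X$ has density $\kappa$, since it contains all $r_\nu$.

\begin{lemma}\label{saturated}
$X$ is a Gurarij space. It is $(1,\rho)$-saturated in case \textup{(A)} and $(4,\rho)$-saturated in case \textup{(B)}.
\end{lemma}

\begin{proof}
An exact task with $B\subseteq V'$ produces a kept block. Hence
\begin{equation}\label{findim}
\text{every finite-dimensional $Y\supseteq B$, where $B\subseteq V'$, embeds isometrically into $V'$ over $B$.}
\end{equation}
Now let $B\subseteq X$ and $Y\supseteq B$ be finite-dimensional and let $p\colon Y\to B$ be a projection. Given a small $\delta>0$, take a linear $j\colon B\to V'$ with $\|jb-b\|\le\delta\|b\|$. The norm
$$|y|=\inf_{b\in B}\big(\|jb\|+(1+\delta)\|y-b\|\big)$$
lies between $(1-\delta)\|y\|$ and $(1+\delta)\|y\|$, and $|b|=\|jb\|$ for $b\in B$. By \eqref{findim}, $j$ extends to an isometric embedding $J_0\colon(Y,|\cdot|)\to V'$. Then $J_0+(\id-j)p$ is the identity on $B$ and differs from $J_0$ by at most $\delta\|p\|$. So $X$ is a Gurarij space.

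Let $B\subseteq X$ be closed and let $Y\supseteq B$ have density less than $\rho$. After enlarging $B$ and replacing $Y$ by a push-out, we may assume that $B$ is the closure of a subspace $B_0\subseteq V'$ of dimension less than $\rho$. Choose fewer than $\rho$ vectors $y_i\in Y$ $(i\in I)$, linearly independent modulo $B$, such that $Y_0=B_0+\spn\{y_i:i\in I\}$ is dense in $Y$. In case (A), the pair $B_0\subseteq Y_0$ is an exact task with a kept block. The resulting isometric embedding of $Y_0$ extends to $Y$.

In case (B) we turn $B_0\subseteq Y_0$ into a loose task with a kept block, after which Lemma~\ref{basic} finishes the proof in the same way. Let $H\subseteq I$ be finite and let $Z=B+\spn\{y_i:i\in H\}$. Since $Z/B$ is finite-dimensional, there is a finite-dimensional $F\subseteq Z$ such that each $z$ in the unit ball of $Z$ is congruent modulo $B$ to some $f\in F$ with $\|f\|\le1.1$. As $X$ is Gurarij, there is an operator $s\colon F\to X$ which is the identity on $F\cap B$ and has norm at most $1.1$. Define $\pi\colon Z\to X$ by $\pi(b+f)=b+sf$. For $z$ and $f$ as above,
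$$\|\pi z\|\le\|z-f\|+\|sf\|\le2.1+1.21<7/2.$$
The coefficient functionals of the $y_i$ are continuous on $Z$. So we can move the vectors $\pi y_i$ slightly, into $V'$, keeping $\|\pi\|\le7/2$. The restriction of the resulting operator to $B_0+\spn\{y_i:i\in H\}$ is the required $\pi_H$.
\end{proof}

We turn to operators. The next lemma says that the extensions added for the sake of saturation cannot supply the images of all the sums in a block. It is here that the inequalities $\rho_0<\rho_1\le\cc$ are used.

\begin{lemma}\label{key}
Let $T$ be an operator on $X$, let $Z(\eta,P_\eta)$ be kept, and let $\eps>0$. There are $\sigma\in2^\omega$, $f\in V$, and finitely many branches $\zeta_i$, points $\tau_i\in2^\omega$ and scalars $a_i$ such that, in $\hX^{**}$,
$$\Big\|\wsum_{k\in A(P_\eta,\sigma)}Tu_{\eta,k}-f-\sum_ia_i\wsum_{m\in A(P_{\zeta_i},\tau_i)}u_{\zeta_i,m}\Big\|\le\eps.$$
\end{lemma}

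\begin{proof}
Put $y_\sigma=Tz_{\eta,P_\eta,\sigma}$. By Observation~\ref{limit},
\begin{equation}\label{ylimit}
y_{\sigma_j}\to\wsum_{k\in A(P_\eta,\sigma)}Tu_{\eta,k}\quad\text{weak}^*,\quad\text{whenever $\sigma_j\to\sigma$ and the $\sigma_j$ are distinct.}
\end{equation}
Let $\delta=1/15$. Choose $v_\sigma\in V'$ with $\|y_\sigma-v_\sigma\|<\delta\eps/4$, and a self-contained set $G_\sigma$ of kept generators with $v_\sigma\in\spn G_\sigma$.

Take distinct $\sigma^\alpha\in2^\omega$ for $\alpha<\rho_1$, and let $\Gamma_\alpha$ be the set of blocks meeting $G_{\sigma^\alpha}$. Identify $\bigcup_\alpha\Gamma_\alpha$ with a subset of $\rho_1$. If $\operatorname{cf}\alpha=\rho_0$, then $\Gamma_\alpha\cap\alpha$ is bounded below $\alpha$. By Fodor's lemma there is a single $\alpha_0<\rho_1$ with $\Gamma_\alpha\cap\alpha\subseteq\alpha_0$ for stationarily many $\alpha$. Among these choose $\rho_1$ many so that $\Gamma_\alpha\subseteq\alpha'$ whenever $\alpha<\alpha'$ are both chosen. Let $W$ be the corresponding subset of $2^\omega$, and let $R$ be the closed set generated by the blocks with index below $\alpha_0$. Then $R$ consists of fewer than $\rho_1$ kept blocks, and every block outside $R$ meets $G_\sigma$ for at most one $\sigma\in W$.

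We claim that $\dist(v_\sigma,\spn R)<\eps/2$ for all but finitely many $\sigma\in W$. Otherwise there is a convergent sequence of distinct exceptions $\sigma_j$. Choose $\psi_j$ of norm $\delta$, vanishing on $R$, with $(-1)^j\psi_j(v_{\sigma_j})\ge\delta\eps/2$. The functional $\varphi$ given by Lemma~\ref{glue} satisfies $(-1)^j\varphi(y_{\sigma_j})\ge\delta\eps/4$ for all $j$. This contradicts \eqref{ylimit}.

So for $\rho_1$ many $\sigma$, the vector $y_\sigma$ is within $\eps$ of a rational linear combination of generators from $R$. Write this combination as
$$f+\sum_{i\le p}a_iz_{\zeta_i,P_{\zeta_i},\tau_i},$$
where $f$ involves no sum blocks. Each block that is not a sum block has fewer than $\rho_1$ elements. Hence there are fewer than $\rho_1$ possibilities for $f$, $p$, $(a_i)$ and $(\zeta_i)$, and these data are the same for infinitely many $\sigma$. Choose among them a convergent sequence of distinct points along which each $\tau_i$ is either constant, or injective and convergent. Absorb the constant summands into $f$. Passing to weak$^*$ limits, by \eqref{ylimit} and Observation~\ref{limit}, gives the assertion.
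\end{proof}

Now we show that no active branch guesses an operator correctly.

\begin{proposition}\label{trap}
Let $T$ be an operator on $X$ and let $Z(\eta,P_\eta)$ be kept. If $h_{\eta,k}=Tu_{\eta,k}$ for all $k$, then $\dist(Tu_{\eta,k},\R u_{\eta,k})\to0$.
\end{proposition}

\begin{proof}
Otherwise $\eta$ is active. Write $h_k=h_{\eta,k}$ and take $\gamma$ and $\varphi_k$ from Lemma~\ref{choice}. Apply Lemma~\ref{key} with a rational $\eps<\gamma/112$, and put $A=A(P_\eta,\sigma)$ and $A_i=A(P_{\zeta_i},\tau_i)$. The vectors
$$s_j=\sum_{k\in A,\,k<j}h_k-f-\sum_ia_i\sum_{m\in A_i,\,m<j}u_{\zeta_i,m}$$
converge weak$^*$ to an element of $\hX^{**}$ of norm at most $\eps$. By the Hahn--Banach theorem, every tail of $(s_j)$ has a convex combination of norm less than $2\eps$.

Let $n$ be given by Lemma~\ref{essential} for $4\eps$ and the set of all $\zeta_i$. Fix such a convex combination $s'$, with indices in some interval $[n,n']$. For $N>n'$ take another one, $s''$, with all indices at least $N$. Then $\|s''-s'\|<4\eps$ and
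$$s''-s'=\sum_{k\in A}t_N(k)h_k-\sum_ia_i\sum_{m\in A_i}t_N(m)u_{\zeta_i,m}.$$
Here $t_N\colon\omega\to[0,1]$ is finitely supported, vanishes below $n$, equals $1$ on $[n',N)$, and does not depend on $N$ below $n'$. By Lemma~\ref{essential}, deleting the summands with $\zeta_i\notin\E_\eta$ leaves a vector of norm at most $28\eps$. Letting $N\to\infty$, we find $t\colon\omega\to[0,1]$, equal to $1$ from $n'$ on, such that
$$v=\wsum_{k\in A}t(k)h_k-\sum_{i:\,\zeta_i\in\E_\eta}a_i\wsum_{m\in A_i}t(m)u_{\zeta_i,m}$$
has norm at most $28\eps$.

Apply $\varphi_k$ to $v$ and let $k\to\infty$ in $P_\eta$. By (ii) and (iii), the value of $\varphi_k$ at the second part of $v$ converges. By (i), its value at the first part is at least $\gamma-o(1)$ for $k\in A$, and is $o(1)$ for $k\in P_\eta\setminus A$. Both of these sets are infinite. Since $\|\varphi_k-\varphi_l\|\le4$, we get $\gamma\le4\|v\|\le112\eps$, a contradiction.
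\end{proof}

\begin{theorem}\label{main}
Let $\rho$ be an uncountable regular cardinal and let $\kappa$ be an infinite cardinal with $\kappa^{<\rho}=\kappa$.
\begin{itemize}
\item[(A)] If $\rho<\cc$, there is a $(1,\rho)$-saturated Banach space of density $\kappa$ with few operators.
\item[(B)] If $\rho\le\cc$, there is a $(4,\rho)$-saturated Gurarij space of density $\kappa$ with few operators.
\end{itemize}
In both cases the space is indecomposable, is not isomorphic to any proper closed subspace of itself, and has no linear isometric self-embeddings other than $\pm\id$.
\end{theorem}

\begin{proof}
We check that $X$ works. Saturation is Lemma~\ref{saturated}. Let $T$ be an operator on $X$. Call $r_\nu$ \emph{fresh for} $x\in X$ if $\dist(r_\nu,\spn\{x,Tx\})\ge1/3$. The $r_\nu$ are bounded and $1$-separated, so by compactness all but finitely many of them are fresh for a given $x$.

Suppose that $r$ is fresh for $x$, that $\|Tr-\lambda r\|\le\alpha$, and that $\|T(r+x)-\lambda'(r+x)\|\le\alpha$. Then $\|Tx-\lambda'x-(\lambda'-\lambda)r\|\le2\alpha$. Hence $|\lambda'-\lambda|\le6\alpha$ and
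\begin{equation}\label{fresh}
\|Tx-\lambda x\|\le(8+6\|x\|)\alpha.
\end{equation}

We first claim that for every wuC sequence $(x_k)$ in $X$ there are bounded scalars $\lambda_k$ with $\|Tx_k-\lambda_kx_k\|\to0$. After a summable perturbation and rescaling we may assume that $x_k\in V'$ and $w(x_k)\le1/2$. This series task is performed at some stage $\beta$. We build a branch $\eta$ with $\eta(0)=\beta$. Given $\eta\res(k+1)$, put $r_k=r_{\eta\res(k+1)}$. Let $u$ be one of the two vectors $r_k$, $r_k+x_k$ for which $\dist(Tu,\R u)$ is largest. There are infinitely many choices of $\eta(k+1)$ which give $u_{\eta,k}=u$ and $h_{\eta,k}=Tu$. Take one for which $r_{\eta\res(k+2)}$ is fresh for $x_{k+1}$.

The block $Z(\eta,P_\eta)$ is kept. By Proposition~\ref{trap} and the choice of $u$, there are scalars $\lambda_k$ and $\lambda_k'$ with
$$\|Tr_k-\lambda_kr_k\|\to0\qquad\text{and}\qquad\|T(r_k+x_k)-\lambda'_k(r_k+x_k)\|\to0.$$
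The $\lambda_k$ are bounded because $\|r_k\|=1$. The claim now follows from \eqref{fresh}.

Apply the claim to the wuC sequence $r_{(0)},r_{(0,0)},\dots$ and pass to a subsequence. We get a scalar $\lambda$ and a wuC sequence $(q_n)$ of distinct generators of $V_0$ with $\|Tq_n-\lambda q_n\|\to0$. Let $(x_k)$ be any wuC sequence in $X$. Choose $n_0<n_1<\dots$ so that $q_{n_k}$ is fresh for $x_k$. The claim applied to $(q_{n_k}+x_k)$, together with \eqref{fresh}, gives $\|Tx_k-\lambda x_k\|\to0$. Thus $S=T-\lambda\id$ is not an isomorphism on any copy of $c_0$. By Observation~\ref{satinj} and Proposition~\ref{propV}, $S$ is weakly compact. So $X$ has few operators, and Corollary~\ref{indec} applies.

Finally, suppose that $T=\lambda\id+S$ is isometric. Let $x\in X$ and $\delta>0$. Choose $x',x''\in V'$ within $\delta$ of $x$ and $Tx$, respectively. On $F=\spn\{x',x''\}$ take a functional $g$ of norm at most $1$ with $g(x''-x')=\|x''-x'\|$. Iterating \eqref{findim}, we find $e_n\in V'$ such that
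$$\Big\|v+\sum_na_ne_n\Big\|=\max\Big\{\|v\|,\ \sup_n|g(v)+a_n|\Big\}$$
for $v\in F$ and finitely supported $(a_n)$. The $e_n$ are normalized and weakly null, so $\|Se_n\|\to0$ by Proposition~\ref{propV}. Hence $|\lambda|=1$, and we may assume $\lambda=1$. For a fixed large $t$ we have $\|x'+te_n\|=t+g(x')$ and $\|x''+te_n\|=t+g(x'')$. Compare $\|x+te_n\|$ with the equal quantity $\|Tx+te_n+tSe_n\|$ and let $n\to\infty$. This gives $\|x''-x'\|\le2\delta$. As $\delta$ was arbitrary, $Tx=x$.
\end{proof}

The cardinal $\kappa=2^\rho$ always satisfies the hypothesis, and so does $\kappa=\cc$ when $\rho=\aleph_1$. Combining the theorem with Proposition~\ref{sharp}, we obtain:

\begin{corollary}
Let $\rho$ be an uncountable regular cardinal. An indecomposable $(1,\rho)$-injective space exists if and only if $\rho<\cc$. An indecomposable space which is $(c,\rho)$-injective for some $c$ exists if and only if $\rho\le\cc$.
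\end{corollary}

\begin{corollary}
There is an indecomposable, separably injective Gurarij space of density $\cc$ whose only linear isometries are $\pm\id$.
\end{corollary}

\begin{corollary}
The following are equivalent.
\begin{itemize}
\item[(a)] The continuum hypothesis fails.
\item[(b)] Some infinite-dimensional $1$-separably injective space does not contain $\ell_\infty$.
\item[(c)] Some space of universal disposition for separable spaces, of density $\cc$, has few operators.
\end{itemize}
\end{corollary}

\section{Final remarks}

The examples in \cite{Gre} have size or density $\aleph_1$, whereas ours have density at least $\cc$. Under CH, part (B) of Theorem~\ref{main} gives a rigid Gurarij space of density $\aleph_1$, but the method says nothing about densities below $\cc$. We have also not touched the other problem recalled in \cite{Gre}, whether a universal metric space of density $\aleph_1$ can exist when CH fails.

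The constant $4$ comes from the estimate for $\pi_H$ in Lemma~\ref{saturated}, and the same proof works for any constant greater than $3$. Under CH the constant $1$ is impossible.

\begin{question}
Assume CH. For which $c\in(1,3]$ is there an indecomposable $c$-separably injective space?
\end{question}

Regularity of $\rho_1$ was used in Lemma~\ref{key}, which leaves the following case open.

\begin{question}
Suppose that $\cc$ is singular. Is there an indecomposable space which is $(c,\cc)$-injective for some $c$?
\end{question}

\end{document}
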